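\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}_{\mathrm{crit}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\allowdisplaybreaks

\title{Local limit theorems for large induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
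We prove a local central limit theorem for the number of induced copies in
$G(n,p)$ of an arbitrary bounded-degree graph $H$ with up to
$(1-\eps)\log_{1/(1-p)}n$ vertices. This is within a factor of about two of the
largest size at which copies can appear. The density may lie anywhere in
$[n^{-c},1-n^{-c}]$, away from a set of critical values whose size is bounded in
terms of the maximum degree alone. Thus $H$ may have polynomially many vertices,
and the point probabilities that we determine may be as small as
$\exp(-n^{\Omega(1)})$. Earlier local central limit theorems for subgraph counts,
including those of Sah and Sawhney, concern graphs of fixed size.

At every density in this range, critical or not, we also determine the largest
point probability up to a fixed power of $n$, and we prove equidistribution modulo
every integer up to the mean divided by a fixed power of $n$.

The usual decoupling inequality loses a square root each time it is applied, and
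so it fails for graphs with more than logarithmically many vertices. Our main tool
is a decoupling step for induced counts that has no such loss and can be iterated
polynomially many times.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
The number of copies of a graph $H$ in the random graph $G(n,p)$ is a basic example
of a sum of dependent indicator variables. For fixed $H$ its limiting distribution
is classical; see Ruci\'nski \cite{Ru88} for ordinary copies and Janson \cite{J94}
for induced copies. Such theorems describe a count $X$, with mean $\mu$ and standard
deviation $\sigma$, on intervals of length comparable to $\sigma$. A \emph{local
central limit theorem} describes it at single integers:
\[\PP[X=x]=\frac1\sigma\,\cN\Big(\frac{x-\mu}{\sigma}\Big)+o\Big(\frac1\sigma\Big),
\qquad \cN(z)=\frac{e^{-z^2/2}}{\sqrt{2\pi}}.\]

For constant $p$, Gilmer and Kopparty \cite{GK16} proved such a theorem for
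triangles, and Berkowitz \cite{B16,B18} sharpened it and extended it to cliques.
Fox, Kwan, and Sauermann \cite{FKS21} obtained nearly optimal anticoncentration for
all connected graphs. Sah and Sawhney \cite{SS22} then proved the local central
limit theorem for copies of any connected graph, and for induced copies of any graph
when $p$ avoids a finite set of critical densities. They showed by example that
critical densities exist. Sah, Sawhney, and Zhu \cite{SSZ24} treated joint
distributions. In sparse random graphs, triangles were handled by R\"ollin and Ross
\cite{RR15} and by Ara\'ujo and Mattos \cite{AM23}, and cliques by Cohen Antonir,
Hoshen, and Zhukovskii \cite{CHZ26}.

In all of these results $H$ is fixed. Hence $X$ is a polynomial of bounded degree
and takes polynomially many values. On the other hand, $G(n,p)$ contains induced
matchings, cycles, and bounded-degree trees on about $2\log_{1/(1-p)}(np)$ vertices
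for wide ranges of $p$ \cite{CDKS20,DGK21,Dr20}, and limit laws are known for certain
induced counts of logarithmic size \cite{SWZ23}. If $p$ is polynomially small then
such subgraphs have polynomial size, and the counts of somewhat smaller ones take
$\exp(n^{\Omega(1)})$ values. It is natural to ask whether the Gaussian approximation
remains correct at each of these values.

There is a well-known obstacle. The local limit theorems in
\cite{AM23,B18,CHZ26,SS22,SSZ24} rely on decoupling, in which $d$ applications of the
Cauchy--Schwarz inequality give a bound on $|\E e^{\ii\theta X}|^{2^d}$. At the
highest frequencies $d$ grows at least linearly in the number of vertices of $H$. The
resulting bound is never smaller than $2^{-n^2}$, so it is useless once
$d\ge2\log_2n$. The same logarithmic barrier appears in multiparty communication and
in correlation bounds for polynomials \cite{BNS92,VW08}. For correlation bounds over
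finite fields it was recently overcome by an algebraic method \cite{CHLLTV26}, and
for the permanent, which is linear in each row, exponential anticoncentration is
known \cite{HKS25}. A local limit theorem, however, needs very strong cancellation at
all real frequencies, and induced counts are not linear in the rows of the adjacency
matrix.

We remove this barrier for induced copies of graphs of bounded degree. As far as we
know, this gives the first local central limit theorem for a subgraph count in
$G(n,p)$ in which the subgraph has polynomial size.

\subsection*{Notation}
We write $q=1-p$ and $[j]=\{1,\dots,j\}$. The subgraph of $G$ induced by a set $T$
is $G[T]$. For a random variable $Y$ we write $\|Y\|_M=(\E|Y|^M)^{1/M}$, and
$a=(1\pm\eta)b$ means $|a-b|\le\eta b$.

\subsection{Main results}
It costs nothing to count several graphs at once. A \emph{$\Delta$-pattern of order
$v$} is a nonempty family $\cH$ of graphs on $[v]$, closed under isomorphism, whose
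members all have the same number of edges and have maximum degree at most $\Delta$.
The main example is the isomorphism class of a single graph, connected or not. Other
examples are all $\Delta$-regular graphs on $[v]$, and all trees on $[v]$ of maximum
degree at most $\Delta$. Let $X$ be the number of $v$-sets of vertices of $G(n,p)$
that induce a member of $\cH$, and let $\mu$ and $\sigma$ be its mean and standard
deviation. We work in the range
\begin{equation}\label{eq:range}
n^{-c}\le p\le 1-n^{-c},\qquad 2\le v\le(1-\eps)\log_{1/q}n.
\end{equation}

For $H$ chosen uniformly from $\cH$, define the polynomials
\begin{equation}\label{eq:Phi}
\Phi_r(x)=\E\prod_{i=2}^r\big(\mathbf 1_{\{1,i\}\in E(H)}-x\big),
\qquad 2\le r\le\min(v,2\Delta).
\end{equation}
Let $\Pc$ be the set of real parts of their complex roots. Since $\Phi_r$ has degree
$r-1$, we have $|\Pc|<2\Delta^2$.

\begin{theorem}\label{thm:local}
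For every $\Delta\ge1$ and $\eps\in(0,1)$ there is $c>0$ such that the following
holds for $n$ sufficiently large in terms of $\Delta$ and $\eps$. Let $\cH$ be a
$\Delta$-pattern of order $v$, assume \eqref{eq:range}, and suppose that $p$ is at
distance at least $n^{-c}$ from $\Pc$. Then
\[\sup_{x\in\Z}\Big|\sigma\PP[X=x]-\cN\Big(\frac{x-\mu}\sigma\Big)\Big|\le n^{\eps-1/2},
\qquad
\sum_{x\in\Z}\Big|\PP[X=x]-\frac1\sigma\cN\Big(\frac{x-\mu}\sigma\Big)\Big|\le n^{\eps-1/2}.\]
\end{theorem}

The error term is the one obtained in \cite[Theorem~1.2]{SS22} for a fixed graph and
constant $p$. Here it is uniform over graphs with up to $n^{c}$ vertices and more. The
number of critical densities in \cite{SS22} is $O(v)$, and it is suggested there that
a constant might suffice. Theorem~\ref{thm:local} confirms this for graphs of bounded
degree. Some exceptional set is needed, by \cite[Theorem~1.3]{SS22}.

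\begin{remark}
Critical densities are irrelevant for large graphs. The coefficient of $x^{r-1-i}$ in
$\Phi_r$ has absolute value at most
$\binom{r-1}i(\Delta/(v-1))^i\le(4\Delta^2/v)^i$, so every root has modulus at most
$8\Delta^2/v$. Hence, if $2n^{-c}\le p\le1-n^{-c}$, the conclusion of
Theorem~\ref{thm:local} holds for \emph{every} $\Delta$-pattern with
$16\Delta^2/p\le v\le(1-\eps)\log_{1/q}n$.
\end{remark}

Our second result has no exceptional densities.

\begin{theorem}\label{thm:all}
For every $\Delta\ge1$ and $\eps\in(0,1)$ there is $c>0$ such that the following
holds for $n$ sufficiently large in terms of $\Delta$ and $\eps$. Let $\cH$ be a
$\Delta$-pattern of order $v>2\Delta$ and assume \eqref{eq:range}. Then
\begin{equation}\label{eq:fourier}
|\E e^{\ii\theta X}|\le\exp(-n^{3c/2})\qquad\text{whenever}\quad
n^{\Delta+1}/\mu\le|\theta|\le\pi.
\end{equation}
Consequently, for all integers $x$ and $2\le b\le\mu/n^{\Delta+1}$,
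\begin{gather*}
\PP[X=x]\le\frac{n^{\Delta+1}}\mu,\qquad
\big|\PP[X=x+1]-\PP[X=x]\big|\le\frac{n^{2\Delta+2}}{\mu^2},\\
\Big|\PP[X\equiv x\bmod b]-\frac1b\Big|\le\exp(-n^{3c/2}).
\end{gather*}
\end{theorem}

In this range $\mu=n^{\Theta(v)}$, whereas the loss $n^{\Delta+1}$ does not depend on
$v$. Markov's inequality gives $\PP[X\le2\mu]\ge1/2$. Therefore both the bound on
point probabilities and the range of moduli are best possible up to a factor
$O(n^{\Delta+1})$. For comparison, the equidistribution theorem of Kolaitis and
Kopparty \cite{KK13} concerns fixed graphs and a fixed modulus.

\subsection{Overview of methods}
By Fourier inversion, the task is to show that $\E e^{\ii\theta X}$ is much smaller
than $1/\sigma$ for all $\theta\in[-\pi,\pi]$ outside a small neighborhood of zero.
Requiring a copy to contain one more prescribed vertex, called a root, divides the
expected count by a polynomial factor. We add roots until the rooted count has a size
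suited to $\theta$. Rooted counts at many scales also drive the argument of
\cite{FKS21}. There are two steps.
\begin{enumerate}[1.]
\item \emph{Adding roots without loss.} Let $t=2\Delta+1$. In the random graph we find
$2^t$ candidate groups of $t$ new roots, with all edges present between different
groups. We then decouple $t$ times, which raises the characteristic function to the
power $2^t$. By the degree bound, an induced copy that survives the decoupling meets
only one group. The decoupled expression is therefore a product of $2^t$ factors, and
this exactly cancels the loss. That direct sums can offset Cauchy--Schwarz is familiar
from \cite{BNS92,VW08}. The new points are that a direct sum can be found inside an
induced count, and that the cancellation takes place conditionally on the rest of the
graph, so that the step can be repeated. Decoupling also creates unwanted signed
terms. We choose each new group so that the degree bound eliminates the terms left by
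the previous step.
\item \emph{Cancellation at one scale.} With the roots in place we decouple a bounded
number of further times. This produces a sum of independent variables and a small
remainder, which we treat by the Taylor expansion method of Berkowitz \cite{B18} (see
also \cite{SS22,CHZ26}). The main term is nondegenerate at every density, because a
graph of maximum degree $\Delta$ on more than $2\Delta$ vertices has connected
complement.
\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{sec:preliminaries} contains the moment and decoupling inequalities that
we use. Section~\ref{sec:rooted} defines rooted counts and estimates them.
Section~\ref{sec:lossless} proves the lossless step, and
Section~\ref{sec:characteristic} uses it to bound characteristic functions. We deduce
Theorems~\ref{thm:local} and~\ref{thm:all} in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:preliminaries}
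\subsection{Hypercontractivity}
Apart from the Chernoff bound and standard facts about characteristic functions, the
only result that we quote is the following weak form of \cite[Theorem~10.21]{OD14}.

\begin{theorem}\label{thm:hyper}
Let $f$ be a polynomial of degree at most $d$ in independent two-valued random
variables, each of which takes each of its values with probability at least $\lambda$.
Then $\|f\|_M\le(M/\lambda)^{d/2}\|f\|_2$ for all $M\ge2$.
\end{theorem}

\subsection{Decomposition by vertex sets}
Let $G$ be a random graph in which some pairs are deterministic and the remaining
pairs are independently edges with probability $p$. For a random pair $e$ with
indicator $x_e$ let $\chi_e=(x_e-p)/\sqrt{pq}$, and let $\chi_S=\prod_{e\in S}\chi_e$.
A real function $F$ of $G$ has an orthogonal expansion $F=\sum_S\widehat F(S)\chi_S$
over sets $S$ of random pairs. Let $Z_T$ be the sum of those terms for which the set
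of endpoints of $S$ is exactly $T$. Then $F=\sum_TZ_T$, and M\"obius inversion gives
\begin{equation}\label{eq:mobius}
Z_T=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}\,\E\big[F\mid G[T']\big].
\end{equation}
The degree of $Z_T$ may be quadratic in $|T|$. The next lemma gives a moment bound
whose exponent is only linear in $|T|$.

\begin{lemma}\label{lem:moment}
If $\cT$ is a family of $k$-sets and $M\ge2$ is an even integer, then
\[\Big\|\sum_{T\in\cT}Z_T\Big\|_M\le(6M)^{k/2}\Big(\sum_{T\in\cT}\|Z_T\|_\infty^2\Big)^{1/2}.\]
\end{lemma}
\begin{proof}
For each vertex $u$ let $\zeta_u$ independently equal $2$ with probability $1/3$ and
$-1$ otherwise. Then $\E\zeta_u=0$, $\E\zeta_u^2=2$, and $\E\zeta_u^i\ge1$ for all
$i\ge2$. Put $f=\sum_{T\in\cT}\|Z_T\|_\infty\prod_{u\in T}\zeta_u$ and expand the
$M$th moments of $\sum Z_T$ and of $f$. If some vertex lies in exactly one of
$T_1,\dots,T_M$, then the corresponding term vanishes in both expansions; for the
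first, average over the random pairs at that vertex. Otherwise the term is at most
$\prod_i\|Z_{T_i}\|_\infty$ in the first expansion and at least this in the second.
Thus $\|\sum Z_T\|_M\le\|f\|_M$. Now apply Theorem~\ref{thm:hyper} to $f$.
\end{proof}

\subsection{Decoupling methods}
Let $y,\xi_1,\dots,\xi_d$ be independent, and let $\xi_i^0,\xi_i^1$ be independent
copies of $\xi_i$. For a real function $f(y,\xi_1,\dots,\xi_d)$ define
\[\alpha f=\sum_{\omega\in\{0,1\}^d}(-1)^{|\omega|}f(y,\xi_1^{\omega_1},\dots,\xi_d^{\omega_d}).\]
We call $\xi_1,\dots,\xi_d$ the \emph{blocks}. The operator $\alpha$ is linear, and it
annihilates any function that does not depend on one of the blocks. The following
inequality is standard; versions of it are used in \cite{BNS92,B18,SS22}.

\begin{lemma}\label{lem:box}
For $d\ge1$ the number $\E e^{\ii\alpha f}$ is real and nonnegative, and
$|\E e^{\ii f}|^{2^d}\le\E e^{\ii\alpha f}$.
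\end{lemma}
\begin{proof}
For $d=1$ we have
$|\E e^{\ii f}|^2\le\E_y|\E_{\xi_1}e^{\ii f}|^2=\E e^{\ii\alpha f}$. In general, apply
this to each block in turn, with all other variables in the role of $y$.
\end{proof}

\section{Rooted counts}\label{sec:rooted}
\subsection{Setup}
For the rest of the paper fix $\Delta$, $\eps$, and a $\Delta$-pattern $\cH$ of order
$v$, assume \eqref{eq:range}, and let $n$ be large. Put
\[K=n^{2c},\qquad n_j=nq^j,\qquad t=2\Delta+1,\qquad w=2^t.\]
Since $v\le(\log n)/p\le n^c\log n$, we have
\begin{equation}\label{eq:K}
K\ge\max(1/p,\,1/q,\,10v\log n),\qquad n_j\ge n^\eps\quad(0\le j\le v).
\end{equation}
All implicit constants, and all constants $C,C_0,C_1$, depend only on $\Delta$. We
write $A\approx B$ if $K^{-O(1)}\le A/B\le K^{O(1)}$. The constant $c$ is chosen last,
so small that each of the finitely many factors $K^{O(1)}$ occurring below is at most
$n^{\eps/10}$.

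For a graph $P$ on $[j]$, where $0\le j\le v$, let $\rho(P)$ be the probability that
$G(v,p)\in\cH$, given that $[j]$ induces $P$. Put
\[\mu(P)=\frac{n^{v-j}}{(v-j)!}\,\rho(P).\]

\begin{lemma}\label{lem:extend}
Let $P$ be a graph on $[j]$ with $j<v$. Every graph $P'$ on $[j+1]$ that induces $P$
on $[j]$ satisfies $\mu(P')\le K^{\Delta+1}\mu(P)/n_j$. Some such $P'$ satisfies
$\mu(P')\ge K^{-O(1)}\mu(P)/n_j$.
\end{lemma}
\begin{proof}
Let $P+A$ be the extension in which vertex $j+1$ has neighborhood $A$. The degree
bound gives
\[\rho(P)=\sum_{A\subseteq[j],\ |A|\le\Delta}p^{|A|}q^{j-|A|}\rho(P+A),\]
and $\rho(P+A)=0$ for larger $A$. The sum has at most $K^\Delta$ terms, and each
coefficient lies between $K^{-\Delta}q^j$ and $K^\Delta q^j$. Both claims follow,
since $1\le v-j\le K$.
\end{proof}

Starting from the graph $P_0$ with no vertices, use Lemma~\ref{lem:extend} to fix
successive extensions $P_0,P_1,\dots,P_v$ for which the numbers $\mu_j=\mu(P_j)$
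satisfy
\begin{equation}\label{eq:scales}
\mu_j\approx n_j\mu_{j+1},\qquad\mu_0=(1+o(1))\mu,\qquad\mu_v=1.
\end{equation}
The second relation holds because $v^2=o(n)$. The third holds because $\mu_v>0$, so
that $P_v\in\cH$. In particular every $P_j$ has maximum degree at most $\Delta$, and
$\mu_j$ is decreasing in $j$.

We now describe the partially exposed random graphs that arise in the proof. Let
$L=tw\lceil K^{(tw)^2+2}\rceil$.

\begin{definition}\label{def:state}
A \emph{state of depth $j$} is a random graph $G$ on $n$ vertices, together with a
partition of its vertices into $j$ \emph{roots} labeled $1,\dots,j$, a set $D$ of
\emph{frozen} vertices, and a set of \emph{free} vertices, some of which are
\emph{marked}. We require the following.
\begin{enumerate}[(S1)]
\item Pairs containing a root and pairs inside $D$ are deterministic, and the roots
induce $P_j$. All other pairs are independently edges with probability $p$.
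\item $|D|\le jL$.
\item Call the set of roots adjacent to a vertex its \emph{type}. For every
$A\subseteq[j]$ with $|A|\le\Delta$ there are $(1\pm jK^{-3})\,np^{|A|}q^{j-|A|}$ free
vertices of type $A$, and at least a $p^t/2$ fraction of them are marked.
\end{enumerate}
A \emph{copy} is a $v$-set that contains all roots and induces a member of $\cH$. The
\emph{rooted count} $F$ is the number of copies. For a set $T$ of non-root vertices,
$F_T$ is the number of copies containing $T$.
\end{definition}

The \emph{initial state} has depth $0$, and all of its vertices are free and marked.
Its random graph is $G(n,p)$ and its rooted count is $X$.

\subsection{Estimates for rooted counts}
Fix a state of depth $j$.

\begin{lemma}\label{lem:count}
Let $T$ be a set of $k\le v-j$ non-root vertices, labeled $j+1,\dots,j+k$. Let $Q$ be a
possible value of $G[T]$, and let $P$ be the resulting graph on the roots and $T$. Then
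\[\tfrac12\mu(P)\le\E\big[F_T\mid G[T]=Q\big]\le3\mu(P).\]
\end{lemma}
\begin{proof}
Let $F_T^*$ count the copies containing $T$ whose other non-root vertices are all
free. We first show that, uniformly in $T$ and $Q$,
\begin{equation}\label{eq:free}
\E\big[F_T^*\mid G[T]=Q\big]=(1+o(1))\mu(P).
\end{equation}
Put $h=v-j-k$. Then $h!F_T^*$ counts the choices of a graph $H\in\cH$ extending $P$ and
of distinct free vertices $z_{j+k+1},\dots,z_v\notin T$ which, with the roots and $T$,
induce the labeled graph $H$. Fix $H$. The vertex $z_i$ must have type
$A_i=N_H(i)\cap[j]$. By (S3) and \eqref{eq:K}, the number of sequences of distinct
vertices with these types is
\[\prod_i(1\pm2K^{-2})\,np^{|A_i|}q^{j-|A_i|}=(1+o(1))\,n^h\prod_ip^{|A_i|}q^{j-|A_i|}.\]
All pairs joining some $z_i$ to a non-root vertex are random and independent of $G[T]$.
So the expected contribution of $H$ is $(1+o(1))n^h$ times the probability that
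$G(v,p)=H$, given that $[j+k]$ induces $P$. Summing over $H$ proves \eqref{eq:free},
and hence the lower bound.

For the upper bound write $F_T=\sum_{D'\subseteq D\setminus T}F^*_{T\cup D'}$. For each
$D'$ with $|D'|\le h$, condition on $G[T\cup D']$, apply \eqref{eq:free}, and then apply
Lemma~\ref{lem:extend} once for each vertex of $D'$. As $|D|\le K^{O(1)}$, we obtain
\[\E\big[F_T\mid G[T]=Q\big]\le2\mu(P)\sum_{d\ge0}\big(|D|K^{\Delta+1}n^{-\eps}\big)^d
\le3\mu(P).\qedhere\]
\end{proof}

Now decompose $F=\sum_TZ_T$ as in Section~\ref{sec:preliminaries}. If a $v$-set misses
a vertex $u\in T$, then its contributions to \eqref{eq:mobius} from $T'$ and
$T'\cup\{u\}$ cancel. Hence
\begin{equation}\label{eq:ZT}
Z_T=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}\,\E\big[F_T\mid G[T']\big].
\end{equation}

\begin{lemma}\label{lem:levels}
Let $r\le2t$ and $k\ge0$, and let $2\le M\le K^2$ be even. Let $\cT$ be a family of
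$(r+k)$-sets of non-root vertices, each of which has at least $r$ vertices in a fixed
set of size $N$. Then
\[\Big\|\sum_{T\in\cT}Z_T\Big\|_M\le K^{O(1)}\mu_j\,n_j^{-r}N^{r/2}\,n^{-\eps k/4}.\]
\end{lemma}
\begin{proof}
By \eqref{eq:ZT}, $Z_T=0$ unless $j+r+k\le v$ and every vertex of $T$ is adjacent to at
most $\Delta$ roots. By (S2) and (S3) there are at most $K^{O(1)}n_j$ such vertices.
So at most $N^r(K^{O(1)}n_j)^k$ members of $\cT$ contribute. For each of them,
\eqref{eq:ZT} and Lemmas~\ref{lem:count} and~\ref{lem:extend} give
\[\|Z_T\|_\infty\le3\cdot2^{r+k}\mu_j\prod_{i=0}^{r+k-1}\frac{K^{\Delta+1}}{n_jq^i}
\le K^{O(1+k)}\mu_j\,n_j^{-r-k}q^{-k^2/2}.\]
Lemma~\ref{lem:moment} now bounds the norm by
$K^{O(1+k)}\mu_jn_j^{-r}N^{r/2}(n_jq^k)^{-k/2}$. Finally,
$n_jq^k=n_{j+k}\ge n^\eps$.
\end{proof}

\section{Decoupling without loss}\label{sec:lossless}
In a given state, call a function of $G$ \emph{shallow} if it is a sum of real
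functions $g_U(G[U])$, where each vertex set $U$ contains at most $\Delta$ marked
vertices. There is no restriction on the sizes of the sets $U$ or of the functions
$g_U$. For real $\theta$ define
\[\beta_j(\theta)=\sup\big|\E e^{\ii(\theta F+g)}\big|,\]
where the supremum is over all states of depth $j$ and all shallow $g$. The initial
state shows that $|\E e^{\ii\theta X}|\le\beta_0(\theta)$. The following proposition is
the main step of the paper. Its point is that $\beta_j$ and $\beta_{j+t}$ appear with
the same exponent.

\begin{proposition}\label{prop:lossless}
If $j+t\le v$, then $\beta_j(\theta)\le\beta_{j+t}(\theta)+e^{-K}$ for every real
$\theta$.
\end{proposition}
\begin{proof}
Fix a state of depth $j$ and a shallow function $g$.

\smallskip\noindent\emph{Step 1: finding a scaffold.}
For $i\in[t]$ let $A_i$ be the neighborhood of $j+i$ within $[j]$ in the graph
$P_{j+t}$. An \emph{array} consists of distinct marked vertices $u_{a,i}$, for
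$a\in[w]$ and $i\in[t]$, such that $u_{a,i}$ has type $A_i$. Its \emph{groups} are the
sets $R_a=\{u_{a,1},\dots,u_{a,t}\}$. An array is a \emph{scaffold} if each group,
together with the roots, induces the labeled graph $P_{j+t}$, and any two vertices in
different groups are adjacent.

By (S3) we may fix $L/(tw)$ disjoint arrays. Each is independently a scaffold with
probability at least $K^{-(tw)^2}$, so one of them is a scaffold with probability at
least $1-e^{-K^2}$. Let $D'$ be the union of $D$ and all of these arrays, and let $V'$
be the set of free vertices outside $D'$. Condition on a value of $G[D']$ for which
there is a scaffold, and fix one. It suffices to bound the conditional expectation of
$e^{\ii(\theta F+g)}$ in absolute value by $\beta_{j+t}(\theta)+e^{-K^2}$.

\smallskip\noindent\emph{Step 2: decoupling.}
Let $\xi_{a,i}$ be the neighborhood of $u_{a,i}$ in $V'$, and let $y$ record all the
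other pairs that are still random. Fix $y$, and define $\alpha$ using the $t$ blocks
$\xi_i=(\xi_{a,i})_{a\in[w]}$. A function of $G[U]$ is annihilated by $\alpha$ unless,
for every $i$, the set $U$ contains some $u_{a,i}$. Such a set has at least $t>\Delta$
marked vertices. Hence $\alpha g=0$.

Next suppose that a set $U$ contains at least $t$ scaffold vertices and meets at least
two groups. One of the groups that it meets contains at most half of these vertices. A
vertex of $U$ in that group has at least $\lceil t/2\rceil=\Delta+1$ neighbors in $U$,
so $U$ is never a copy. It follows that every set contributing to $\alpha F$ meets the
scaffold in exactly one whole group. Therefore
\[\alpha F=\sum_{a=1}^w\alpha F_{R_a},\]
and $F_{R_a}$ depends only on $y$ and $\xi_{a,1},\dots,\xi_{a,t}$. Given $y$, the $w$
summands are independent. Put
\[B_a(y)=\E\big[e^{\ii\theta\alpha F_{R_a}}\mid y\big],\]
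which is nonnegative by Lemma~\ref{lem:box}. The same lemma, the choice $w=2^t$, and
the inequality of arithmetic and geometric means give
\begin{equation}\label{eq:key}
\big|\E[e^{\ii(\theta F+g)}\mid y]\big|\le\Big(\prod_{a=1}^wB_a(y)\Big)^{1/2^t}
\le\frac1w\sum_{a=1}^wB_a(y).
\end{equation}
It remains to show that $\E_yB_a(y)\le\beta_{j+t}(\theta)+e^{-K^2}$ for each $a$.

\smallskip\noindent\emph{Step 3: the next state.}
Fix $a$. We reverse the order of averaging, so we condition on the sets
$\xi_{a,i}^0,\xi_{a,i}^1\subseteq V'$ for $i\in[t]$ and leave $y$ random. Make
$u_{a,i}$ the root $j+i$, with neighborhood $\xi^0_{a,i}$ in $V'$. Freeze
$D'\setminus R_a$, let $V'$ be the set of free vertices, and mark exactly the vertices
of $\bigcap_{i=1}^t\xi^1_{a,i}$. Pairs between $V'$ and the other groups are again
random; they do not affect $F_{R_a}$. Conditions (S1) and (S2) hold at depth $j+t$.

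We check (S3). Removing the arrays changes the number of free vertices of each old type
of size at most $\Delta$ by a factor $1\pm K^{-4}$. Let $A\subseteq[j+t]$ with
$|A|\le\Delta$, and put $d=|A\setminus[j]|$. Each vertex of $V'$ of old type $A\cap[j]$
independently receives the new type $A$ with probability $p^dq^{t-d}$, and is
independently marked with probability $p^t$. The numbers of vertices and of marked
vertices of type $A$ are thus binomial, with means at least $n^\eps K^{-O(1)}$. By the
Chernoff bound and a union bound, all these numbers are within a factor $1\pm K^{-4}$
of their means with probability at least $1-e^{-K^2}$. In that case (S3) holds, and we
have a state of depth $j+t$.

The term $\omega=0$ in $\alpha F_{R_a}$ is the rooted count $F'$ of the new state. In
any other term some $u_{a,i}$ has neighborhood $\xi_{a,i}^1$, and is therefore adjacent
to every newly marked vertex. A set counted by that term contains $u_{a,i}$, so it
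contains at most $\Delta$ marked vertices. Hence $\theta\alpha F_{R_a}=\theta F'+g'$,
where $g'$ is shallow in the new state. The average of $e^{\ii(\theta F'+g')}$ over $y$
has absolute value at most $\beta_{j+t}(\theta)$. When (S3) fails we use the trivial
bound $1$. This proves the required bound on $\E_yB_a(y)$.
\end{proof}

\section{Bounds for characteristic functions}\label{sec:characteristic}
\subsection{Setup}\label{sub:test}
Fix a \emph{level} $\ell$ with $2\le\ell\le v$. We distinguish two cases.
\begin{itemize}
\item If $\ell\ge t$, write $\ell=j+r$ with $t\mid j$ and $t\le r<2t$. Take any state
of depth $j$ and any shallow $g$.
\item If $\ell<t$, put $j=0$ and $r=\ell$. Take the initial state and $g=0$.
\end{itemize}
Call $\ell$ \emph{good} if $\ell\ge t$ or if $p$ is at distance at least $n^{-c}$ from
$\Pc$.

For $i\in[r]$ let $A_i$ be the neighborhood of $j+i$ within $[j]$ in $P_\ell$. Given a
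sequence $T=(z_1,\dots,z_r)$ of distinct free vertices of types $A_1,\dots,A_r$, and a
graph $Q$ on $[r]$, define
\[\psi(Q)=\E\big[F_T\mid G[T]=Q\big].\]
This does not depend on $T$, since free vertices of the same type are exchangeable. Let
$Q^*$ be the graph formed by the last $r$ vertices of $P_\ell$.
Lemmas~\ref{lem:count} and~\ref{lem:extend}, together with \eqref{eq:scales}, give
\begin{equation}\label{eq:psi}
\tfrac12\mu_\ell\le\psi(Q^*)\le\max_Q\psi(Q)\le K^{O(1)}\mu_\ell,
\qquad\mu_\ell\approx\mu_jn_j^{-r}.
\end{equation}

For a tree $\Gamma$ on $[r]$ let $Y=\alpha\psi(Q)$, where $Q$ is distributed as
$G(r,p)$ and the blocks are the $r-1$ indicators of the pairs in $\Gamma$. Then $Y$ is
a function of at most $r^2$ independent bits, so each outcome of these bits has
probability at least $K^{-r^2}$.

\begin{lemma}\label{lem:nondegenerate}
With the notation above, the following hold.
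\begin{enumerate}[(1)]
\item If $\ell$ is good, there is a tree $\Gamma$ for which $\|Y\|_2\approx\mu_\ell$.
\item If $\ell=v$, there is a tree $\Gamma$ for which $\PP[Y=0]\ge K^{-r^2}$ and
$\PP[Y=1]\ge K^{-r^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The upper bound in (1) follows from \eqref{eq:psi}. For the lower bound suppose first
that $\ell\ge t$. Choose $Q$ to maximize $2^{re(Q)}\psi(Q)$, where $e(Q)$ is the number
of edges. Then $\psi(Q)=\Omega(\mu_\ell)$, and $\psi(Q')\le2^{-r}\psi(Q)$ whenever $Q'$
has more edges than $Q$. Since $\psi(Q)>0$, the graph $Q$ has maximum degree at most
$\Delta$. As $r\ge2\Delta+1$, its complement has minimum degree at least $(r-1)/2$ and
is connected. Let $\Gamma$ be a spanning tree of the complement. Consider the outcome
in which the pairs outside $\Gamma$ agree with $Q$, while each pair of $\Gamma$ is
absent in its copy $0$ and present in its copy $1$. For this outcome
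\[Y=\sum_{S\subseteq E(\Gamma)}(-1)^{|S|}\psi(Q\cup S)\ge\tfrac12\psi(Q).\]
Hence $\|Y\|_2\ge K^{-O(1)}\mu_\ell$.

Now suppose that $\ell<t$, and let $\Gamma$ be the star centered at $1$. All members of
$\cH$ have the same number of edges, so $G(v,p)$ conditioned to lie in $\cH$ is uniform
on $\cH$. Therefore
\begin{equation}\label{eq:star}
\E[\psi\chi_\Gamma]=\binom{n-r}{v-r}\rho(P_0)\frac{\Phi_r(p)}{(pq)^{(r-1)/2}}
=\mu\,\frac{\binom vr}{\binom nr}\,\frac{\Phi_r(p)}{(pq)^{(r-1)/2}}.
\end{equation}
The polynomial $\Phi_r$ has leading coefficient $\pm1$ and no root within $n^{-c}$ of
$p$, so $|\Phi_r(p)|\ge K^{-r}$. Thus \eqref{eq:star} has absolute value
$\approx\mu n^{-r}\approx\mu_\ell$. Evaluate $\chi_\Gamma$ on the copies $0$ of the
blocks. Each term of $Y$ with $\omega\ne0$ is then orthogonal to $\chi_\Gamma$, so
$\|Y\|_2\ge|\E[Y\chi_\Gamma]|=|\E[\psi\chi_\Gamma]|$. This proves (1).

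For (2), note that $\psi$ takes only the values $0$ and $1$, that $\psi(Q^*)=1$, and
that $\psi(Q)=0$ unless $e(Q)=e(Q^*)$. Either $Q^*$ or its complement is connected; let
$\Gamma$ be a spanning tree of that graph. Let the pairs outside $\Gamma$, and the
copies $0$ of the pairs in $\Gamma$, agree with $Q^*$. If every copy $1$ agrees with
$Q^*$, then $Y=0$. If every copy $1$ disagrees with $Q^*$, then each term with
$\omega\ne0$ has the wrong number of edges, and $Y=1$.
\end{proof}

We next describe the final decoupling. Fix a tree $\Gamma$ and positive integers $m,s$
with
\begin{equation}\label{eq:room}
ms\le K^{-C_0}n_j.
\end{equation}
If $C_0$ is large enough, (S3) provides disjoint sets $U_{a,i}$, for $a\in[m]$ and
$i\in[r]$, where $U_{a,i}$ consists of $s$ marked vertices of type $A_i$. We call
$U_{a,1},\dots,U_{a,r}$ the $a$th \emph{gadget}. A \emph{transversal} of a gadget
consists of one vertex from each of its $r$ sets. For each edge $\{i,i'\}$ of $\Gamma$
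form one block, consisting of the pairs between $U_{a,i}$ and $U_{a,i'}$ for all
$a\in[m]$. Define $\alpha$ using these $r-1$ blocks.

A function of $G[T]$ is annihilated by $\alpha$ unless $T$ contains a pair from every
block. Such a set $T$ meets $\bigcup_aU_{a,i}$ for each $i$. It therefore has at least
$r$ marked vertices, and so $\alpha g=0$ in both cases of the setup. If moreover
$|T|=r$, then $T$ is a transversal of a single gadget, because $\Gamma$ is connected.
Let $\cT$ be the family of sets of more than $r$ non-root vertices that meet
$\bigcup_aU_{a,i}$ for each $i$. Put
\[W_a=\theta\sum_{\substack{T\text{ transversal}\\\text{of gadget }a}}\alpha Z_T,
\qquad R=\theta\sum_{T\in\cT}\alpha Z_T.\]
Lemma~\ref{lem:box} gives
\begin{equation}\label{eq:test}
\big|\E e^{\ii(\theta F+g)}\big|^{2^{r-1}}\le\E e^{\ii(W_1+\dots+W_m+R)}.
\end{equation}
Each $W_a$ depends only on pairs inside its gadget, so the $W_a$ are independent. For a
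transversal $T$, the operator $\alpha$ annihilates the terms of \eqref{eq:ZT} with
$T'\ne T$. Hence $\alpha Z_T=\alpha\psi(G[T])$ has the distribution of $Y$.

\subsection{Bounds for intermediate frequencies}
\begin{lemma}\label{lem:medium}
There is a constant $C$ such that, if $\ell$ is good and
$K^Cn_\ell^{-r/2}\le|\theta|\mu_\ell\le K^{-C}$, then
$|\E e^{\ii(\theta F+g)}|\le e^{-K}$.
\end{lemma}
\begin{proof}
Take $\Gamma$ from Lemma~\ref{lem:nondegenerate}(1). The variables $\alpha Z_T$ for
distinct $T$ are orthogonal, since their Fourier characters have different vertex sets.
Thus
\[\tau^2:=\E W_a^2=\theta^2\|Y\|_2^2\,s^r.\]
As $W_a$ has degree at most $\binom r2$, Theorem~\ref{thm:hyper} gives
$\E W_a^4\le K^{C_1}\tau^4$ for some constant $C_1$. Let $m=\lceil K^{C_1+5}\rceil$, and
let $s$ be the largest integer for which $\tau^2\le K^{-C_1}$. If $C$ is large enough,
the upper bound on $|\theta|$ ensures that $s\ge1$. The lower bound gives
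$s\le K^{O(1)-2C/r}n_\ell$, which ensures \eqref{eq:room}. By maximality of $s$ we have
$\tau^2\ge2^{-r}K^{-C_1}$.

Exchanging the two copies of one block changes the sign of $W_a$, so $W_a$ is
symmetric. From $1-x^2/2\le\cos x\le1-x^2/2+x^4/24$ we obtain
\begin{equation}\label{eq:gadget}
0\le\E e^{\ii W_a}\le1-\tau^2/4.
\end{equation}

Let $M=2^r\lceil K\rceil$. Each of the $2^{r-1}$ graphs appearing in $\alpha$ has the
distribution of $G$. So Lemma~\ref{lem:levels}, applied with $N=rms$, and
\eqref{eq:psi} give
\[\|R\|_M\le K^{O(1)}|\theta|\mu_\ell\,s^{r/2}\sum_{k\ge1}n^{-\eps k/4}
\le K^{O(1)}\tau\,n^{-\eps/4}\le1.\]
By Taylor's theorem, replacing $e^{\ii R}$ in \eqref{eq:test} by
$\sum_{d<M}(\ii R)^d/d!$ changes the expectation by at most $1/M!$.

Since $0\le F\le n^v$, and only sets with $|T|\le v$ contribute, \eqref{eq:mobius} gives
the crude bound $\sum_T\|\theta\alpha Z_T\|_\infty\le n^{4v}\le e^K$. Expanding the
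powers of $R$, we write the Taylor polynomial as a sum of terms $f$ with
$\sum\|f\|_\infty\le Me^{KM}\le e^{K^3}$. Each $f$ depends only on pairs inside a set of
at most $Mv\le K^3$ vertices. At least $m-K^3$ gadgets avoid this set, and their
variables $W_a$ are jointly independent of $f$ and of the other gadgets. Hence
\eqref{eq:gadget} gives
\[\big|\E fe^{\ii(W_1+\dots+W_m)}\big|\le\|f\|_\infty\,e^{-(m-K^3)\tau^2/4}
\le\|f\|_\infty\,e^{-K^4}.\]
The right side of \eqref{eq:test} is therefore at most $e^{K^3-K^4}+1/M!\le e^{-M}$.
Taking the $2^{r-1}$th root completes the proof.
\end{proof}

\subsection{Bounds for the highest frequencies}
From now on $C$ is the constant in Lemma~\ref{lem:medium}.

\begin{lemma}\label{lem:high}
If $\ell=v$ and $K^{-C}\le|\theta|\le\pi$, then $|\E e^{\ii(\theta F+g)}|\le e^{-K}$.
\end{lemma}
\begin{proof}
Take $\Gamma$ from Lemma~\ref{lem:nondegenerate}(2), and let $s=1$ and
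$m=\lceil K^{r^2+2C+2}\rceil$. Since $j+r=v$, we have $R=0$. Each $W_a$ has the
distribution of $\theta Y$, so
\[|\E e^{\ii W_a}|\le1-K^{-r^2}\big(2-|1+e^{\ii\theta}|\big)\le1-K^{-r^2}\theta^2/5.\]
The right side of \eqref{eq:test} is thus at most $e^{-K^2/5}$, which suffices.
\end{proof}

\subsection{Putting it together}
\begin{proposition}\label{prop:fourier}
Let $\ell_0\in\{2,t\}$ with $\ell_0\le v$, and suppose that all levels
$\ell_0\le\ell\le v$ are good. Then there is $\theta_0\approx n^{\ell_0/2}/\mu$ such that
\[|\E e^{\ii\theta X}|\le e^{-K/2}\qquad\text{whenever}\quad\theta_0\le|\theta|\le\pi.\]
\end{proposition}
\begin{proof}
Let $\theta_0=K^Cn_{\ell_0}^{-\ell_0/2}/\mu_{\ell_0}$, which has the stated size by
\eqref{eq:scales}. We claim that, for each $\theta$ in the range, one of the last two
lemmas applies at some level.

If $|\theta|\ge K^{-C}$, then Lemma~\ref{lem:high} applies. Otherwise, since $\mu_v=1$,
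there is a least $\ell\ge\ell_0$ with $|\theta|\mu_\ell\le K^{-C}$. If $\ell=\ell_0$,
then $r=\ell_0$ and Lemma~\ref{lem:medium} applies by the choice of $\theta_0$. If
$\ell>\ell_0$, then $r\ge3$, and minimality and \eqref{eq:scales} give
\[|\theta|\mu_\ell\ge K^{-O(1)}n_\ell^{-1}\ge K^Cn_\ell^{-3/2}\ge K^Cn_\ell^{-r/2}.\]
So Lemma~\ref{lem:medium} applies again, and the claim holds.

If the level in question is less than $t$, the lemma states directly that
$|\E e^{\ii\theta X}|\le e^{-K}$. Otherwise it shows that $\beta_j(\theta)\le e^{-K}$
for some multiple $j\le v$ of $t$. Applying Proposition~\ref{prop:lossless} $j/t$ times,
we conclude that
\[|\E e^{\ii\theta X}|\le\beta_0(\theta)\le\beta_j(\theta)+ve^{-K}\le e^{-K/2}.\qedhere\]
\end{proof}

\section{Local limit theorems for induced counts}\label{sec:final}
\subsection{Deriving the final results}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
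We have $v\ge t$, and every level $\ell\ge t$ is good. Apply
Proposition~\ref{prop:fourier} with $\ell_0=t$. Since
$\theta_0\approx n^{\Delta+1/2}/\mu$, we have $\theta_0\le\theta_1:=n^{\Delta+1}/\mu$.
As $K=n^{2c}$, this proves \eqref{eq:fourier}.

By \eqref{eq:K} we have $e^{-K/2}\le n^{-2v}\le\mu^{-2}$. The inversion formula
$\PP[X=x]=\frac1{2\pi}\int_{-\pi}^\pi e^{-\ii\theta x}\,\E e^{\ii\theta X}\,d\theta$
therefore gives
\[\PP[X=x]\le\frac{\theta_1}\pi+\frac1{\mu^2}\le\theta_1,\qquad
\big|\PP[X=x+1]-\PP[X=x]\big|\le\frac{\theta_1^2}{2\pi}+\frac2{\mu^2}\le\theta_1^2.\]
Finally, $\PP[X\equiv x\bmod b]=b^{-1}\sum_{a=0}^{b-1}\E e^{2\pi\ii a(X-x)/b}$. For
$a\ne0$ the frequency $2\pi a/b$ is at distance at least $2\pi/b\ge\theta_1$ from
$2\pi\Z$, so \eqref{eq:fourier} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Work in the initial state, and write $X-\mu=X_2+X_{\mathrm{rem}}$, where
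$X_2=\sum_{|T|=2}Z_T$. By symmetry $X_2$ is a multiple of $\sum_e\chi_e$, and the
coefficient is \eqref{eq:star} with $r=2$. Hence $\sigma_2:=\|X_2\|_2\approx\mu/n$.
Lemma~\ref{lem:levels}, applied with $r=3$, $N=n$, and $M=2$ and summed over $k\ge0$,
gives $\|X_{\mathrm{rem}}\|_2\le K^{O(1)}\mu n^{-3/2}$. Put
$\widetilde X=(X-\mu)/\sigma$. It follows that
\[\sigma\approx\mu/n,\qquad\|\widetilde X-X_2/\sigma_2\|_2\le K^{O(1)}n^{-1/2}.\]
By \eqref{eq:scales} we also have $\sigma\ge K^{-O(1)}n\mu_2\ge K^{-O(1)}n$, and
trivially $\sigma\le n^v\le e^{K/10}$.

Up to sign, $X_2/\sigma_2$ is the normalized sum of the $\binom n2$ independent
variables $\chi_e$, and $\E|\chi_e|^3\le K$. Replacing these one at a time by standard
Gaussians shows that its characteristic function at $u$ is
$e^{-u^2/2}+O(K|u|^3/n)$. Therefore
\begin{equation}\label{eq:low}
\big|\E e^{\ii u\widetilde X}-e^{-u^2/2}\big|\le K^{O(1)}(|u|+|u|^3)\,n^{-1/2}.
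\end{equation}

All levels are good, so Proposition~\ref{prop:fourier} applies with $\ell_0=2$. Put
$B=\max(K,\theta_0\sigma)$. Then $B\le K^{O(1)}\le\pi\sigma$, and
$|\E e^{\ii u\widetilde X}|\le e^{-K/2}$ for $B\le|u|\le\pi\sigma$. For every integer
$x$, Fourier inversion and \eqref{eq:low} give
\begin{align*}
\Big|\sigma\PP[X=x]-\cN\Big(\frac{x-\mu}\sigma\Big)\Big|
&\le\int_{-B}^B\big|\E e^{\ii u\widetilde X}-e^{-u^2/2}\big|\,du
+\sigma e^{-K/2}+\int_{|u|>B}e^{-u^2/2}\,du\\
&\le K^{O(1)}n^{-1/2}.
\end{align*}
This proves the first bound.

Dividing by $\sigma$ and summing, we see that the integers with $|x-\mu|\le K\sigma$
contribute at most $K^{O(1)}n^{-1/2}$ to the sum in the second bound. The weights
$\sigma^{-1}\cN((x-\mu)/\sigma)$ sum to $1+O(\sigma^{-1}+e^{-K})$ over these integers,
and to $O(e^{-K})$ over the others. It follows that
$\PP[|X-\mu|>K\sigma]\le K^{O(1)}n^{-1/2}$. So the remaining integers also contribute at
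most $K^{O(1)}n^{-1/2}$, and the second bound follows.
\end{proof}

\subsection{Further comments}
Three questions remain open. First, we stop at $(1-\eps)\log_{1/q}n$ vertices because
we need many free vertices of every relevant type. It would be interesting to reach the
first moment bound, which is about twice as large. Second, scaffolds are dense graphs on
$t2^t$ vertices, so our constant $c$ is very small, and the method says nothing about
much sparser random graphs. Third, Proposition~\ref{prop:lossless} uses the fact that
extra edges destroy an induced copy. We do not know an analogue for ordinary copies. In
particular, we do not know whether the number of cycles of length $n^{c}$ in $G(n,1/2)$
satisfies a local central limit theorem.

\end{document}
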